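\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bfseries Stokes corners, right angles and overhangs\\
for steady rotating waves in annular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the global branches of steady waves end in the annular model of Li and Wang. The parameters are the logarithmic depth $\gamma$ and the squared laminar surface speed $c_0$. Wang proved that the primary branch reaches an extreme wave with a $120^\circ$ crest when $\gamma<1$ and $\gamma^2e^{2\gamma}/(1+\gamma)^2<c_0<e^{2\gamma}$, and left open the band between $\sinh^2\gamma$ and the lower bound. We prove this conclusion for every $\gamma>0$ and every $c_0\ge9\gamma^2e^{2\gamma}/(3+4\gamma)^2$. For $\gamma\le1$ this range contains the whole band, the critical value $\sinh^2\gamma$, and an interval below it. For arbitrary $\gamma$ and $c_0$, the conclusion holds on the branch with $n$ crests whenever $n\ge4e^\gamma/\sqrt{c_0}$. Our condition on $c_0$ is sharp up to an absolute factor: for smaller $c_0$ the branch stays away from stagnation and continues to overhanging waves. We also prove that extreme waves with right-angle crests exist at every depth.
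\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Stokes conjecture}
Stokes predicted that the highest steady gravity wave stagnates at its crest and has a corner of $120^\circ$ there \cite{Stokes}. One has to show both that such a wave exists and that its crest has this shape. In the classical irrotational problem, Toland \cite{Toland} obtained the wave as a limit along the branch of Keady and Norbury \cite{KN78}. The angle was established by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Plotnikov}, and later, through a blow-up analysis, by V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW}. This paper concerns existence in a curved geometry.

\subsection{Global bifurcation and overhanging waves}
The theorem of Rabinowitz \cite{Rab} produces a global branch, but does not decide whether the waves on it stagnate or overturn. In the irrotational problem, overturning is prevented by an inequality of Spielvogel \cite{Spielvogel}. V\u{a}rv\u{a}ruc\u{a} \cite{Var} extended this to Bernoulli problems in which the surface speed is a decreasing, log-concave function of height. With vorticity, both extreme waves \cite{KL} and overhanging waves \cite{HW} occur. Cadiot and Haziot \cite{CH} recently proved, with computer assistance and for one choice of parameters, that a branch of the type constructed in \cite{CSV} overturns.

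\subsection{Waves in an annulus}
Li and Wang \cite{LW} considered a layer of constant vorticity around a circular core, under radial gravity of strength $\alpha$. Because of the centrifugal force, the squared surface speed is a quadratic polynomial in the radius. Its two zeros merge at a value $\alpha=\alpha_+$ and are complex in a window below $\alpha_+$.

Wang \cite{Wang} showed that stagnation points are corners of $120^\circ$ for $\alpha>\alpha_+$ and of $90^\circ$ for $\alpha=\alpha_+$. The main theorem of \cite{Wang} gives an extreme wave with a $120^\circ$ crest at the end of the primary branch if
\begin{equation}\label{eq:old}
0<\gamma<1,\qquad \frac{\gamma^2e^{2\gamma}}{(1+\gamma)^2}<c_0<e^{2\gamma}.
\end{equation}
That proof needs the entire branch to stay above $\alpha_+$. For this reason it is conditional in the band $\sinh^2\gamma<c_0\le\gamma^2e^{2\gamma}/(1+\gamma)^2$. It does not apply for $c_0<\sinh^2\gamma$, when the branch starts inside the window.

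Mao and Wang \cite{MW} continued the branches of all angular modes and bounded $\alpha$ along them. In the present model they obtained crest stagnation for $\gamma\le1.315$ and $c_0\ge\gamma^2e^{2\gamma}/(1+\gamma)^2$, with extensions to $\gamma\le1.4$ for restricted flux. Their corner statement assumes a slope bound.

\subsection{Main results}
We replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
\gamma>0,\qquad c_0\ge\frac{9\gamma^2e^{2\gamma}}{(3+4\gamma)^2}.
\end{equation}
For $\gamma\le1$ the right-hand side is less than $\sinh^2\gamma$. Thus existence is settled in the band left open in \cite{Wang}, and also for some branches that start in the window. For all $\gamma$ and $c_0$ we obtain extreme waves on every branch with sufficiently many crests.

Some lower bound for $c_0$ is necessary. If $c_0/\sinh^2\gamma$ is below an absolute constant, the primary branch overturns without approaching stagnation. For some $c_0$ between the two regimes there is an extreme wave with a right-angle crest. No step is computer-assisted.

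\subsection{Main ideas}
\begin{itemize}
\item \emph{An amplitude bound in the window.} We allow the branch to reach $\alpha\le\alpha_+$. The mean of the complex velocity is the same on the surface and on the bottom. This yields a quadratic inequality, which keeps the waves with $\alpha\le\alpha_+$ low and not too steep (Proposition~\ref{prop:amplitude}). The branch therefore cannot end there.
\item \emph{A supporting line at the steepest point.} In logarithmic coordinates the surface speed is log-concave for $\alpha\ge\alpha_+$, but need not be decreasing. The argument of Spielvogel and V\u{a}rv\u{a}ruc\u{a} can be localized at the steepest point, where the Hopf lemma supplies the missing sign (Lemma~\ref{lem:slope}). This replaces the invariant cone and the trough estimate of \cite{Wang}.
\item \emph{No stagnation on the flank.} As $\alpha\uparrow\alpha_+$, a limiting surface could cross the stagnation circle. An averaging argument on half-circles excludes this for limits of radial graphs (Proposition~\ref{prop:compact}). Together with a scale-invariant bound for $\alpha$, it forces overturning for small $c_0$.
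\end{itemize}

\subsection{Relation to earlier work}
The only result on the annular model that we use without proof is the local corner theorem of \cite{Wang}, stated below as Theorem~\ref{thm:corner}. Several other tools are known, and we rederive them in the form needed here. Table~\ref{tab} separates them from the new material.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{.48\linewidth}p{.47\linewidth}@{}}
\toprule
Earlier work & This paper\\
\midrule
Corner theorem \cite{Wang} & Classification of the ends for all parameters; existence of right-angle waves\\[2pt]
Monotonicity, crossing of the laminar circle, Nekrasov equation \cite{Wang}; comparison with uniform streams \cite{KN75} & Amplitude and slope bounds for $\alpha\le\alpha_+$\\[2pt]
Graph theorem \cite{Spielvogel,Var}; sign of the Nekrasov weight at the steepest point \cite{Wang} & No radial tangents for $\alpha\ge\alpha_+$, at all $\gamma$ and $c_0$\\[2pt]
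Bound for $\alpha$ from the flow force \cite{BL} and Picone's identity \cite{Wang} & A bound with an absolute constant; overhanging waves\\
\bottomrule
\end{tabular}
\caption{Known tools and new results.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:model} contains the statements. Section~\ref{sec:conformal} sets up the problem in a strip, and Section~\ref{sec:limits} classifies the ends of a branch. The main theorem is proved in Section~\ref{sec:stokes}. Overhangs and right angles are treated in Section~\ref{sec:other}, and Section~\ref{sec:open} records what is not proved.

\section{The model and the main results}\label{sec:model}

\subsection{The annular model and its branches}
Fix $\gamma>0$ and $c_0>0$, and put $R_0=e^\gamma$ and $p_0^2=c_0\gamma^2R_0^2$. In polar coordinates, the problem of \cite{LW,Wang} asks for a domain $\Omega=\{1<R<S(\theta)\}$ and a function $\Psi$ with
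\begin{equation}\label{eq:model}
\begin{cases}
\Delta\Psi=0&\text{in }\Omega,\\
\Psi=1&\text{on }R=1,\\
\Psi=0,\quad p_0^2|\nabla\Psi|^2=Q_\alpha(R)&\text{on the free surface},
\end{cases}
\end{equation}
where
\[
Q_\alpha(R)=c_0-2(\alpha-R_0)(R-R_0)+(R-R_0)^2 .
\]
The equations also make sense when the free surface is a Jordan curve that is not a radial graph. The laminar flow $S\equiv R_0$ is a solution for all $\alpha$, and $Q_\alpha$ has a double zero when $\alpha=\alpha_+:=R_0+\sqrt{c_0}$. For an integer $n\ge1$ set
\[
\kappa_n=1+n\coth n\gamma,\qquad \alpha_n=R_0+c_0\kappa_n/R_0 .
\]

\begin{definition}[Branches and terminal sequences]
A solution is \emph{regular} if $S>1$ is smooth, even and $2\pi/n$-periodic, and $Q_\alpha(S)>0$. Give the set of regular solutions $(\alpha,S)$ the topology of $\mathbb R\times C^2$, and take the closure in it of those with $S\not\equiv R_0$. The \emph{branch} $\mathcal C_n$ is the connected component of this closure that contains $(\alpha_n,R_0)$. A sequence in $\mathcal C_n$ is \emph{terminal} if, along it, $\min Q_\alpha(S)\to0$ or $\max|S'/S|\to\infty$.
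\end{definition}

As in \cite{Wang}, a solution is \emph{classical} if $S>1$ is continuous and is $C^1$ off a finite set, $\Psi\in C^2(\Omega)\cap C^1(\overline\Omega)$, and \eqref{eq:model} holds pointwise. An \emph{extreme wave with $n$ crests} is a classical solution with the following properties, up to a rotation. The function $S$ is even and $2\pi/n$-periodic, it is smooth off $\frac{2\pi}n\mathbb Z$, and $S'<0$ on $(0,\pi/n)$. The gradient $\nabla\Psi$ vanishes at the $n$ crests and nowhere else.

\subsection{Principal conclusions}
Throughout, $A$ is an absolute constant. The value $A=10^8$ is admissible, and we have not tried to reduce it. Define
\begin{equation}\label{eq:thresholds}
\overline c_n=e^{2\gamma}\min\Big\{\frac{9\gamma^2}{(3+4\gamma)^2},\ \frac{16}{n^2}\Big\},
\qquad
\underline c_n=\frac{e^{2\gamma}}{A^2\kappa_n^2}.
\end{equation}

\begin{theorem}[The ends of a branch]\label{thm:ends}
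Let $\gamma>0$, $c_0>0$ and $n\ge1$. On $\mathcal C_n$,
\[
R_0<\alpha<\max\{\alpha_+,\ R_0+A(\alpha_n-R_0)\}.
\]
There is a terminal sequence each of whose terms is joined to $(\alpha_n,R_0)$ by a compact connected subset of $\mathcal C_n$. Every terminal sequence has a subsequence along which $\alpha\to\alpha_\infty$ and the free surfaces converge, in the Hausdorff distance, to the free surface of one of the following:
\begin{enumerate}
\item[(I)] if $\alpha_\infty>\alpha_+$, an extreme wave with $n$ crests, which are symmetric corners of $120^\circ$;
\item[(II)] if $\alpha_\infty<\alpha_+$, a smooth solution without stagnation points whose surface has a radial tangent;
\item[(III)] if $\alpha_\infty=\alpha_+$, an extreme wave with $n$ crests, which are symmetric corners of $90^\circ$.
\end{enumerate}
\end{theorem}

We call these limits the \emph{ends} of $\mathcal C_n$. Theorem~\ref{thm:ends} is proved in Section~\ref{sec:global}. In the parameter range of \cite{LW,Wang}, a compact connected subset of $\mathcal C_1$ through the bifurcation point lies in the continuum $\mathcal C_\delta$ of those papers for small $\delta$. So the end that we construct is a limit along their continua as $\delta\downarrow0$.

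\begin{theorem}[Existence of the extreme Stokes wave]\label{thm:main}
Let $\gamma>0$, $n\ge1$ and $c_0\ge\overline c_n$. Then $\mathcal C_n$ has an end, and every end is of type (I): it is an extreme wave with $\alpha>\alpha_+$ whose $n$ crests are symmetric corners of $120^\circ$.
\end{theorem}

This is our main result. It is proved in Section~\ref{sec:stokes}.

\begin{corollary}\label{cor:band}
The conclusion of Theorem~\ref{thm:main} holds in each of the following cases:
\begin{enumerate}
\item $n\ge1$ and \eqref{eq:new} holds;
\item $n\ge1$, $0<\gamma\le1$ and $c_0\ge\sinh^2\gamma$;
\item $\gamma>0$, $c_0>0$ and $n\ge4e^\gamma/\sqrt{c_0}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Cases (a) and (c) restate $c_0\ge\overline c_n$. For $\gamma\le1$,
\[
\frac{e^\gamma}{\sinh\gamma}=1+\coth\gamma<1+\frac1\gamma+\frac\gamma3\le\frac{3+4\gamma}{3\gamma},
\]
so (b) is strictly contained in (a).
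\end{proof}

\begin{theorem}[Overhanging waves]\label{thm:overhang}
Let $\gamma>0$, $n\ge1$ and $c_0\le\underline c_n$. Then $\sup_{\mathcal C_n}\alpha<\alpha_+$, the surface speed is bounded away from zero on $\mathcal C_n$, and every end is of type (II). Moreover, a connected set of smooth solutions with embedded free surfaces joins $(\alpha_n,R_0)$ to a solution whose surface is not a radial graph.
\end{theorem}

Since $\kappa_n<1+1/\gamma+n\le5\max\{4/3+1/\gamma,\,n/4\}$, we have $\overline c_n\le25A^2\underline c_n$. Hence the hypothesis of Theorem~\ref{thm:main} is optimal up to a factor independent of $\gamma$ and $n$. Note that $\underline c_1=A^{-2}\sinh^2\gamma$.

\begin{theorem}[Right-angle waves]\label{thm:right}
For every $\gamma>0$ and $n\ge1$ there is $c_0\in(\underline c_n,\overline c_n)$ for which \eqref{eq:model}, with $\alpha=\alpha_+$, has an extreme wave with $n$ crests that are symmetric corners of $90^\circ$.
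\end{theorem}

Theorems~\ref{thm:overhang} and~\ref{thm:right} are proved in Section~\ref{sec:other}.

\subsection{Two quoted theorems}
Besides standard facts about harmonic functions and the Crandall--Rabinowitz theorem \cite{CR}, we use the following two results. The first carries no restriction on $\gamma$ or $c_0$.

\begin{theorem}[{\cite[Theorems 2.3 and 4.11]{Wang}}]\label{thm:corner}
At a stagnation point on the free surface of a classical solution, the fluid has a tangent cone, which is a sector symmetric about the inward radial direction. Its opening is $120^\circ$ if $\alpha>\alpha_+$ and $90^\circ$ if $\alpha=\alpha_+$.
\end{theorem}

\begin{theorem}[{\cite[Section 1]{Rab}}]\label{thm:rab}
Let $X$ be a Banach space and $\mathcal U\subset\mathbb R\times X$ a bounded open set containing $(\mu,0)$. Let $\mathcal F:\overline{\mathcal U}\to X$ be continuous and compact, with $\mathcal F(\lambda,u)=\lambda Bu+o(\|u\|)$ uniformly in $\lambda$. Suppose that $B$ is compact and linear, and that $1/\mu$ is an algebraically simple eigenvalue of $B$. Then the closure of $\{(\lambda,u):u=\mathcal F(\lambda,u),\ u\ne0\}$ contains a compact connected set through $(\mu,0)$ that meets $\partial\mathcal U$ or contains a point $(\mu',0)$ with $\mu'\ne\mu$.
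\end{theorem}

\section{Conformal variables and monotone waves}\label{sec:conformal}

In this section we write \eqref{eq:model} as a fixed-point equation that allows overhanging surfaces, and we derive the basic inequalities. From now on $\gamma$ and $n$ are fixed.

\subsection{Normalization}
Put
\[
\sigma=\frac{R_0}{\sqrt{c_0}},\qquad \kappa=\frac{R_0(\alpha-R_0)}{c_0},\qquad \kappa_\circ=1+\frac1\gamma .
\]
Then $\alpha=\alpha_n$ means $\kappa=\kappa_n$, and $\alpha-\alpha_+$ has the sign of $\kappa-\sigma$. We have $\max\{\kappa_\circ,1+n\}<\kappa_n<\kappa_\circ+n$, and
\begin{equation}\label{eq:hyp}
c_0\ge\overline c_n\iff\sigma\le\max\{\kappa_\circ+\tfrac13,\ \tfrac n4\},
\qquad
c_0\le\underline c_n\iff\sigma\ge A\kappa_n .
\end{equation}
We use the coordinates $x=\theta$, $y=\log R$, and the following functions of the height $y$:
\[
z=e^{y-\gamma},\qquad w=z-1,\qquad P=1-2\kappa w+\sigma^2w^2,\qquad v=z\sqrt P,\qquad \ell=-\log v .
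\]
Thus $Q_\alpha=c_0P$, and the Bernoulli condition reads $|\nabla_{x,y}\Psi|=v/\gamma$. Differentiation in $y$ gives
\begin{equation}\label{eq:ell}
\ell'=-1+\frac{z(\kappa-\sigma^2w)}P,\qquad
\ell''=z\,\frac{(\sigma^2+\kappa)P-2z(\sigma^2-\kappa^2)}{P^2}.
\end{equation}
In particular $\ell(\gamma)=0$ and $\ell'(\gamma)=\kappa-1$. \emph{If $\kappa\ge\sigma$, then $\ell$ is convex wherever $P>0$.} If only $\kappa\ge\sigma/\sqrt2$, then $\ell$ is still convex for $y\le\gamma$, since there $P\ge1\ge z$.

\subsection{The fixed-point equation}
For a regular solution, let $Z=x+iy$ map a strip $\{\zeta=\phi+is:0<s<L\}$ conformally onto the fluid, with $Z(0)=0$ and $Z(\zeta+2\pi/n)=Z(\zeta)+2\pi/n$. Then $\Psi=1-s/L$. We call $s=0$ the bottom, $s=L$ the top, and $\Pi=(0,\pi/n)\times(0,L)$ the half-cell. Write
\[
\log Z'=U-i\vartheta,\qquad \eta(\phi)=y(\phi,L),
\]
and let $\av{\cdot}$ be the mean over a period, taken on the top unless stated otherwise. Then
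\[
x_\phi=y_s=e^U\cos\vartheta,\qquad y_\phi=-e^U\sin\vartheta,\qquad U_s=\vartheta_\phi,\qquad U_\phi=-\vartheta_s .
\]
On the bottom $y=\vartheta=U_s=0$. Moreover $L=\av\eta$, and the Bernoulli condition is
\begin{equation}\label{eq:bern}
e^U=\frac\gamma{L\,v(\eta)}\quad\text{on the top}.
\end{equation}
Define Fourier multipliers by $\mathcal T_L\cos j\phi=\tanh(jL)\sin j\phi$ and $\mathcal N_L\cos j\phi=j^{-1}\tanh(jL)\cos j\phi$, with $\mathcal N_L1=L$. The traces on the top satisfy
\begin{equation}\label{eq:fixed}
\eta=\mathcal N_L(e^U\cos\vartheta),\qquad\text{where }L=\av\eta,\quad U=\ell(\eta)+\log\frac\gamma L,\quad \vartheta=\mathcal T_LU .
\end{equation}

Let $X$ be the space of even $2\pi/n$-periodic functions of class $C^{2,1/2}$. From now on, a \emph{solution} is a pair $(\kappa,\eta)\in\mathbb R\times X$ satisfying \eqref{eq:fixed}, with $\eta>0$, $P(\eta)>0$ and $|\vartheta|<\pi$. The operator $\mathcal T_L$ is the Hilbert transform plus a smoothing operator, and $\mathcal N_L$ gains one derivative. Hence the right-hand side of \eqref{eq:fixed} is smooth and compact on the closure of each set
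\[
\mathcal U(\delta,\Theta)=\{(\kappa,\eta):\ |\kappa|+\|\eta\|_X<1/\delta,\ \ \eta>\delta,\ \ P(\eta)>\delta,\ \ |\vartheta|<\Theta\},\qquad \delta>0,\ \Theta<\pi .
\]
The solutions in this closure are bounded in every $C^k$.

Conversely, given a solution, extend $U-i\vartheta$ holomorphically to the strip so that it is real on the bottom, and put $Z=\int_0^\zeta e^{U-i\vartheta}$. The first equation in \eqref{eq:fixed} says that $\im Z=\eta$ on the top, and its mean says that $\av{Z'}=1$.

If $|\vartheta|\le\pi/2$, then $Z$ is an embedding of the closed strip. Indeed $\re Z'>0$ below the top, so integration along a segment separates any two points that are not both on the top. If two points of the top have the same $x$, then $\vartheta\equiv\pi/2$ or $\vartheta\equiv-\pi/2$ between them, so their heights differ. Thus such solutions solve \eqref{eq:model}. The regular solutions are those with $|\vartheta|<\pi/2$, and the two topologies on them agree by the boundary regularity of conformal maps.

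The derivative of the right-hand side of \eqref{eq:fixed} at $\eta\equiv\gamma$ is
\[
u\mapsto\av u+\mathcal N_\gamma\big((\kappa-1)u-\av u/\gamma\big)=(\kappa-1)\mathcal N_\gamma u .
\]
It does not involve $\sigma$, and $1/(\kappa_n-1)$ is a simple eigenvalue of $\mathcal N_\gamma$. So Theorem~\ref{thm:rab} and the Crandall--Rabinowitz theorem apply at $b_n=(\kappa_n,\gamma)$. We write $\Sigma$ for the closure, within the set of solutions, of those with $\eta\not\equiv\gamma$.

\subsection{Comparison and mean inequalities}
Put $\eta_c=\max\eta$, $\eta_t=\min\eta$ and $w_c=e^{\eta_c-\gamma}-1$. On the top, the symbols $z,w,P,v,\ell$ are evaluated at $\eta$.

\begin{lemma}\label{lem:basic}
Every solution has the following properties.
\begin{enumerate}
\item On the top, $\vartheta_s=-U_\phi=g\sin\vartheta$ with $g=\ell'(\eta)e^U$, and
\begin{equation}\label{eq:disp}
n\coth(nL)\,\av{\vartheta\sin n\phi}=\av{g\sin\vartheta\sin n\phi}.
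\end{equation}
\item If $\eta$ is not constant, then $v(\eta_c)<\gamma/\eta_c$ and $v(\eta_t)>\gamma/\eta_t$.
\item $\av\ell\le\log(L/\gamma)$ and $\av{v\cos\vartheta}\ge\gamma/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Differentiate \eqref{eq:bern} in $\phi$, and take the $n$th sine coefficient.

(b) The maximum principle gives $\eta_ts/L<y<\eta_cs/L$ in the strip. At an extremum of $\eta$ we have $\vartheta=0$, so $y_s=e^U$. By the Hopf lemma, $e^U>\eta_c/L$ at a maximum point and $e^U<\eta_t/L$ at a minimum point. Now use \eqref{eq:bern}.

(c) A periodic holomorphic function has the same mean on all horizontal lines. On the bottom, $Z'$ is positive with mean $1$. Jensen's inequality there gives $\av{\log Z'}\le0$ and $\av{1/Z'}\ge1$. Take real parts on the top.
\end{proof}

\subsection{Monotone waves}
\begin{definition}
A solution is \emph{monotone} if $\vartheta(\phi,L)>0$ for $0<\phi<\pi/n$ and $\eta_t<\gamma<\eta_c$. A \emph{wave} is a monotone solution with $|\vartheta|\le\pi/2$.
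\end{definition}

The next lemma is the conformal version of \cite[Theorems 5.8 and 6.2]{Wang}.

\begin{lemma}\label{lem:monotone}
\begin{enumerate}
\item A solution that is a limit of monotone solutions is monotone or equals $b_n$.
\item A connected subset of $\Sigma$ containing $b_n$ consists of $b_n$, monotone solutions, and translates of monotone solutions by $\pi/n$.
\item Every monotone solution has $\kappa>0$ and $w_c<2\kappa/\sigma^2$. If $\kappa\ge\sigma/\sqrt2$, then also $\kappa>\kappa_\circ$, and $v\ge1$ on $[\eta_t,\gamma]$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let a solution have $\vartheta\ge0$ and $\vartheta\not\equiv0$ in $\Pi$. Since $\vartheta$ vanishes on the sides, $\omega=\vartheta/\sin n\phi$ is smooth on $\overline\Pi$. By the strong maximum principle and the Hopf lemma, $\omega>0$ on the closed segment $s=L/2$. Comparison with $\sin n\phi\,\sinh n(L-s)$ gives $\omega\ge c\sinh n(L-s)$ for $s\ge L/2$, with $c>0$. A zero of $\omega$ on the top would thus have $\omega_s<0$, whereas Lemma~\ref{lem:basic}(a) gives $|\omega_s|\le|g|\omega$ there. Hence
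\begin{equation}\label{eq:strict}
\vartheta(\phi,L)\ge c'\sin n\phi\quad\text{on }[0,\pi/n],\qquad c'>0 .
\end{equation}

(a) The limit has $\vartheta\ge0$ in $\Pi$ and $\eta_t\le\gamma\le\eta_c$. If it is not constant, it satisfies \eqref{eq:strict}. Also $\eta_t\ne\gamma\ne\eta_c$, by Lemma~\ref{lem:basic}(b) and $v(\gamma)=1$, so it is monotone. If it is constant, then $\eta\equiv\gamma$. Along the sequence, $\vartheta\to0$ and $g\to\kappa-1$ uniformly. Dividing \eqref{eq:disp} by $\av{\vartheta\sin n\phi}>0$ gives $\kappa=\kappa_n$.

(b) By \eqref{eq:strict}, the monotone solutions form an open subset of $\Sigma$. Near $b_n$, the set $\Sigma$ is the Crandall--Rabinowitz curve. On it, $\eta=\gamma+\varepsilon\cos n\phi+o(\varepsilon)$ and $\vartheta=\varepsilon n\sin n\phi+o(\varepsilon)$ in $C^2$. So the set described in (b) is open in $\Sigma$. It is closed by (a).

(c) At the crest $z>1$ and $v<1$, so $P<1$. This means $0<w_c<2\kappa/\sigma^2$. If $\kappa\ge\sigma/\sqrt2$, then $E(y)=\ell(y)-\log(y/\gamma)$ is convex on $(0,\gamma]$, and $E(\eta_t)<0=E(\gamma)$. Hence $\kappa-\kappa_\circ=E'(\gamma)>0$, and $E\le0$ on $[\eta_t,\gamma]$. The latter says that $v\ge\gamma/y\ge1$.
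\end{proof}

\section{Limits of waves and the global theorem}\label{sec:limits}

We prove compactness, exclude radial tangents for $\kappa\ge\sigma$, and bound $\kappa$. These three facts give Theorem~\ref{thm:ends}.

\subsection{Compactness}
Functions on strips of different heights are compared after rescaling $s$.

\begin{proposition}\label{prop:compact}
Let $Z_j$ be waves whose parameters converge to $(\kappa,\sigma)$, with $\sigma>0$. Along a subsequence, $L_j\to L>0$ and $Z_j\to Z$ uniformly on the closed strip, and one of the following holds.
\begin{enumerate}
\item[(i)] The convergence holds in every $C^k$, and the limit is a wave or $b_n$.
\item[(ii)] $\kappa\ge\sigma$, and $v(\eta)$ vanishes exactly at the crests $\phi\in\frac{2\pi}n\mathbb Z$. Away from the crests, the convergence holds locally in every $C^k$ and $Z'\ne0$. At the crests, $1/Z'\to0$.
\end{enumerate}
\end{proposition}
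\begin{proof}
\emph{Step 1: the profiles.} By Lemma~\ref{lem:monotone}(c) the crest heights are bounded. For $y\le\gamma$ we have $v\le(1+2\kappa+\sigma^2)^{1/2}$, so Lemma~\ref{lem:basic}(b) bounds the trough heights, and hence $L_j$, away from zero. By \eqref{eq:bern}, every wave satisfies
\begin{equation}\label{eq:lip}
-v(\eta)\,\eta'=\frac\gamma L\sin\vartheta .
\end{equation}
So the functions $\int_\gamma^{\eta_j}z|P_j|^{1/2}dy$ are uniformly Lipschitz in $\phi$. The limiting integrand has at most two zeros, and therefore the $\eta_j$ are equicontinuous. Pass to a uniform limit $\eta$. It is nonincreasing on $[0,\pi/n]$, and $\eta_t\le\gamma\le\eta_c$.

\emph{Step 2: regularity.} The traces $U_j$ are uniformly bounded below and have mean at most $0$, so they are bounded in $L^1$. By Fatou's lemma, $v(\eta)>0$ almost everywhere. Since $\kappa\ge0$, any zero of $P$ lies above $\gamma$. The range of $\eta$ is an interval that contains $\gamma$ and on which $P\ge0$, so it contains at most one zero. By monotonicity, $v(\eta)$ vanishes at no more than one point $\phi_0$ of $[0,\pi/n]$, and $\phi_0<\pi/n$.

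On a compact interval where $v(\eta)>0$, the $\eta_j$ and $U_j$ are uniformly Lipschitz by \eqref{eq:lip}. The kernel of $\mathcal T_L$ is smooth off the diagonal. So a local $C^{k,1/2}$ bound for $U_j$, together with the $L^1$ bound, gives the same bound for $\vartheta_j$ on smaller intervals. Then \eqref{eq:lip} gains a derivative. Consequently a subsequence of $\log Z_j'$ converges locally in every $C^k$ on the closed strip, away from the points of the top where $v(\eta)=0$.

If there are no such points, (i) follows from Lemma~\ref{lem:monotone}(a), whose proof allows $\sigma$ to vary. Otherwise $\kappa\ge\sigma$, and we put $\zeta_0=\phi_0+iL$. If $\Lambda$ is holomorphic in a lower half-disc at $\zeta_0$ and smooth up to the punctured diameter, the Cauchy--Riemann equations give
\begin{equation}\label{eq:half}
rM'(r)=\im\Lambda(\zeta_0+r)-\im\Lambda(\zeta_0-r),\qquad
M(r):=\int_0^\pi\re\Lambda(\zeta_0-re^{i\beta})\,d\beta .
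\end{equation}

\emph{Step 3: $\phi_0=0$.} Suppose that $\phi_0>0$. Then $\eta$ passes through the zero of $P$, which must be double. So $\kappa=\sigma$ and $P=p^2$, with $p=1-\sigma w$. Equation \eqref{eq:lip} becomes
\begin{equation}\label{eq:p}
|p|\,p_\phi=\frac{\sigma\gamma}L\sin\vartheta .
\end{equation}
Thus, on the top near $\phi_0$,
\begin{equation}\label{eq:small}
e^{-2U(\phi,L)}\le C\,\Big|\int_{\phi_0}^\phi\sin\vartheta\Big| .
\end{equation}
Take $\Lambda=-2\log Z'-\log(\zeta_0-\zeta)$, with $\arg(\zeta_0-\zeta)\in[0,\pi]$. By \eqref{eq:small}, $\re\Lambda$ is bounded above on the punctured diameter. Since $U$ is bounded below, $\re\Lambda\le\log(C/|\zeta-\zeta_0|)$ inside. By the Phragm\'en--Lindel\"of principle, $\re\Lambda$ is bounded above in the half-disc. Since $0\le\vartheta\le\pi/2$, formula \eqref{eq:half} gives
\[
rM'(r)=2\vartheta(\phi_0+r,L)-\pi-2\vartheta(\phi_0-r,L)\le-2\vartheta(\phi_0-r,L)\le0 .
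\]
Hence $M(r)$ increases to a finite limit as $r\downarrow0$, and $\int_0\vartheta(\phi_0-r,L)\,dr/r<\infty$. It follows that $\int_{\phi_0-r}^{\phi_0}\sin\vartheta=o(r)$. By \eqref{eq:small}, $\re\Lambda(\zeta_0-r)\to-\infty$.

Given $N>0$, choose a half-disc on whose left radius $\re\Lambda\le\sup\re\Lambda-N$. The harmonic measure of this radius at $\zeta_0-re^{i\beta}$ tends to $1-\beta/\pi$ as $r\downarrow0$. So $M(0+)\le\pi\sup\re\Lambda-\pi N/2$ for every $N$, which is a contradiction.

\emph{Step 4: continuity at the crest.} After even reflection in the bottom, the subharmonic function $|1/Z_j'|$ lies below the Poisson integral of its boundary values. By \eqref{eq:bern}, these converge uniformly to the continuous function $Lv(\eta)/\gamma$. Hence $1/Z'\to0$ at $\zeta_0$.

By the maximum principle, $y_j\to y$ uniformly. On the top, $x$ is odd and nondecreasing. For $\Lambda=-iZ$, formula \eqref{eq:half} reads $rM'(r)=-2x(r,L)$. Since $y$ is bounded, so is $M$, and therefore $x(0+,L)=0$. Thus the monotone functions $x_j(\cdot,L_j)$ converge pointwise to a continuous function, and hence uniformly. The maximum principle for the periodic functions $x_j-\phi$, reflected evenly in the bottom, completes the proof.
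\end{proof}

We call a limit of type (ii) a \emph{stagnant limit}. It inherits $L=\av\eta$ and $\eta_t\le\gamma$, and away from the crests it satisfies \eqref{eq:bern}, \eqref{eq:lip} and $\vartheta_s=g\sin\vartheta$. It satisfies Lemma~\ref{lem:basic}(c), by Fatou's lemma and bounded convergence, and $\kappa\ge\kappa_\circ$, by Lemma~\ref{lem:monotone}(c). Finally $\vartheta>0$ in $\Pi$ and on its open top side, by the strong maximum principle and the Hopf lemma.

\subsection{The slope}
\begin{lemma}[No radial tangents]\label{lem:slope}
Let $Z$ be a wave or a stagnant limit with $\kappa\ge\sigma$. Then $\vartheta(\phi,L)<\pi/2$ for $0<\phi<\pi/n$. In particular, every stagnant limit is an extreme wave with $n$ crests.
\end{lemma}
\begin{proof}
Suppose that $\vartheta=\pi/2$ at $\zeta_*=\phi_*+iL$. This is a maximum of $\vartheta$, so $\vartheta_\phi(\zeta_*)=0$, and $\vartheta_s(\zeta_*)>0$ by the Hopf lemma. Since $\vartheta_s=g\sin\vartheta$, the number $a=\ell'(\eta(\phi_*))$ is positive.

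Consider the periodic harmonic function $H=U-ay$. It attains its minimum on the boundary of the strip, because it tends to $+\infty$ at any stagnant crest. On the bottom $H_s=-ae^U<0$, so $H$ is not constant and the minimum is on the top. There $H=\ell(\eta)-a\eta+\log(\gamma/L)$, which is least at $\phi_*$ because $\ell$ is convex. The Hopf lemma gives $H_s(\zeta_*)<0$. But $H_s=\vartheta_\phi-ae^U\cos\vartheta$ vanishes at $\zeta_*$, a contradiction.

For a stagnant limit, $x$ is now continuous and strictly increasing on the top. So $Z$ is a homeomorphism onto the region under a continuous graph. This graph is smooth off the crests and has negative slope over $(0,\pi/n)$. The gradient of $\Psi=1-s/L$ has length $1/(L|Z'|)$, so it extends continuously by zero to the crests.
\end{proof}

\subsection{An upper bound for the parameter}
\begin{proposition}\label{prop:upper}
A wave or stagnant limit with $\kappa\ge\sigma$ satisfies $\kappa<A\kappa_n$, where $A=10^8$.
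\end{proposition}
\begin{proof}
Suppose that $\kappa\ge A\kappa_n$. Put $d=1-e^{\eta_t-\gamma}\in[0,1)$, and let $\varrho\ge\sqrt{1+2\kappa d}$ be the value of $\sqrt P$ at the trough. Then $v\le\varrho$ on the surface. Indeed $v\le\sqrt P\le\varrho$ where $\eta\le\gamma$, and $\ell\ge(\kappa-1)(\eta-\gamma)\ge0$ elsewhere.

\emph{Step 1: the trough is shallow.} Since $\kappa\ge\sigma$, the function $\sqrt P$ is concave in $w$ on $[-d,0]$. So $d\sqrt P\ge\varrho|w|$ there, and
\[
\int_{\eta_t}^\gamma v\,dy=\int_{-d}^0\sqrt P\,dw\ge\frac{d\varrho}2,\qquad
\int_{\eta_t}^\gamma v^2dy=\int_{-d}^0(1+w)P\,dw\ge\frac{d\varrho^2}{12}.
\]
By \eqref{eq:lip} the first integral is at most $\pi\gamma/(nL)$. For the second we use the flow force. Cauchy's theorem for $1/Z'$ on $\Pi$ and the maximum principle give
\[
\frac{L^2}{\gamma^2}\int_{\eta_t}^{\eta_c}v^2dy=\int_0^{\pi/n}e^{-U}\sin\vartheta\,d\phi
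=\int_0^L\big(e^{-U(\pi/n,s)}-e^{-U(0,s)}\big)ds\le\frac{L^2\varrho}\gamma .
\]
Therefore
\begin{equation}\label{eq:two}
d\varrho\le\frac{2\pi\gamma}{nL},\qquad d\varrho\le12\gamma .
\end{equation}
We claim that $d\varrho\le48\pi/n$. This is clear if $L\ge\gamma/2$. If $L<\gamma/2$, Lemma~\ref{lem:basic}(c) and the convexity of $\ell$ give $\gamma/L\le v(L)\le e^{L-\gamma}\varrho$. The first inequality in \eqref{eq:two} then gives
\[
1-e^{L-\gamma}\le d\le\frac{2\pi}ne^{L-\gamma}.
\]
So $\gamma/2<e^{\gamma-L}-1\le2\pi/n$, and the claim follows from the second inequality in \eqref{eq:two}.

Since $\kappa_n\le2n+1/\gamma$, we obtain $\kappa_nd\varrho\le96\pi+12<314$. With $\varrho^2\ge2A\kappa_nd$, this gives $(\kappa_nd)^3<314^2/(2A)<10^{-3}$. Thus $d<1/(10\kappa_n)<1/20$, and by \eqref{eq:ell},
\begin{equation}\label{eq:large}
\ell'(\eta_t)=-1+\frac{(1-d)(\kappa+\sigma^2d)}{1+2\kappa d+\sigma^2d^2}\ge-1+\frac{1-d}{2d+1/\kappa}>4\kappa_n .
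\end{equation}
Also $\eta_c-\gamma\le w_c\le1/\kappa$, since $P\le0$ at $w=1/\kappa$. With $r=1/(2\kappa_n)$ we therefore have $\eta_c-\eta_t<r$ and $\eta_t>\gamma-r>r$.

\emph{Step 2: Picone's inequality.} Let $\chi$ be Lipschitz on $\overline\Pi$ and vanish near the bottom and the sides. Since $\vartheta$ is positive and harmonic,
\[
\int_0^{\pi/n}\frac{\vartheta_s}\vartheta\chi^2\Big|_{s=L}d\phi
=\iint_\Pi\big(|\nabla\chi|^2-\vartheta^2|\nabla(\chi/\vartheta)|^2\big)\le\iint_\Pi|\nabla\chi|^2 .
\]
On the top, $\vartheta_s/\vartheta\ge\ell'(\eta_t)e^U\cos\vartheta=\ell'(\eta_t)x_\phi$. Take $\chi=a(x)b(y)$, where $a\in C_c^\infty(0,\pi/n)$, and $b$ rises linearly from $0$ to $1$ on $[\eta_t-r,\eta_t]$ and is constant on either side. The Dirichlet integral is conformally invariant, so
\[
\ell'(\eta_t)\int a^2\le\frac1r\int a^2+2r\int a'^2 .
\]
The infimum of $\int a'^2/\int a^2$ is $n^2\le\kappa_n^2$. Hence $\ell'(\eta_t)\le3\kappa_n$, contradicting \eqref{eq:large}.
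\end{proof}

\subsection{The global theorem}\label{sec:global}
\begin{proof}[Proof of Theorem~\ref{thm:ends}]
By Lemma~\ref{lem:monotone}, every element of $\mathcal C_n\setminus\{b_n\}$ is a wave after a translation, and $\kappa>0$. Proposition~\ref{prop:upper} gives $\kappa<\max\{\sigma,A\kappa_n\}$. These are the asserted bounds for $\alpha$.

Apply Theorem~\ref{thm:rab} in $\mathcal U_\delta=\mathcal U(\delta,\pi/2-\delta)$ for small $\delta$. Lemma~\ref{lem:monotone}(b) excludes a second laminar point, so a compact connected subset of $\mathcal C_n$ joins $b_n$ to $\partial\mathcal U_\delta$. Let $\delta\downarrow0$ and apply Proposition~\ref{prop:compact} to these boundary points. In case (ii), $\min P(\eta)\to0$. In case (i), the limit has $\max\vartheta=\pi/2$. Otherwise it would lie in some open set $\mathcal U_{\delta_0}$, and this set is disjoint from $\partial\mathcal U_\delta$ for $\delta<\delta_0$. In both cases we have a terminal sequence.

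Now apply Proposition~\ref{prop:compact} to any terminal sequence. In case (i) the limit is a wave with $\max\vartheta=\pi/2$. Then $\kappa<\sigma$ by Lemma~\ref{lem:slope}, and we have (II). In case (ii), $\kappa\ge\sigma$ and the limit is an extreme wave by Lemma~\ref{lem:slope}. Theorem~\ref{thm:corner} gives (I) if $\kappa>\sigma$ and (III) if $\kappa=\sigma$.
\end{proof}

\section{The amplitude bound and the extreme Stokes wave}\label{sec:stokes}

To prove Theorem~\ref{thm:main} we must exclude ends with $\kappa\le\sigma$. In the estimates of this section, $Z$ is a wave or a stagnant limit satisfying one of the conditions
\begin{enumerate}
\item[(W1)] $\kappa=\sigma$;
\item[(W2)] $\kappa_\circ\le\kappa<\sigma\le\kappa_\circ+\frac13$ and $\kappa w_c\le\frac12$.
\end{enumerate}
In both cases $\kappa\ge\frac34\sigma>\sigma/\sqrt2$, $\kappa\ge\kappa_\circ$ and $\kappa w_c\le1$. We write
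\[
k=1/\gamma,\qquad \nu=\kappa-\kappa_\circ=\kappa-1-k,\qquad \tau=1-3(\sigma-\kappa)\in[0,1],\qquad m=-\av w .
\]

\subsection{A quadratic inequality}
\begin{lemma}\label{lem:quadratic}
Under (W1) or (W2) we have $\nu>0$, $m>0$, $1<\gamma/L\le1+(\kappa-1)m$, and
\begin{equation}\label{eq:quadratic}
\av{v(1-\cos\vartheta)}+\tau\kappa\av{w^2}+k^2m^2\le\nu m .
\end{equation}
\end{lemma}
\begin{proof}
We first show that on the surface
\begin{equation}\label{eq:parabola}
v\le1-(\kappa-1)w-\tau\kappa w^2 .
\end{equation}
Under (W1) this is an equality. Under (W2), the identity $P=(1-\kappa w)^2+(\sigma^2-\kappa^2)w^2$ gives
\[
v=(1+w)(1-\kappa w)+(\sigma-\kappa)\,w^2\cdot\frac{(1+w)(\sigma+\kappa)}{\sqrt P+1-\kappa w}.
\]
Since $\sigma^2\le2\kappa^2$, the polynomial $P$ decreases for $w\le1/(2\kappa)$. So the last quotient increases on $(-1,1/(2\kappa)]$. At $w=1/(2\kappa)$ we have $\sqrt P=\sigma/(2\kappa)$, and the quotient equals $2\kappa+1\le3\kappa$. This proves \eqref{eq:parabola}.

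Next, $0<L=\gamma+\av{\log(1+w)}\le\gamma-m$. Together with Lemma~\ref{lem:basic}(c) and \eqref{eq:parabola}, this yields
\[
1+km+\frac{k^2m^2}{1-km}\le\frac\gamma L\le\av{v\cos\vartheta}\le1+(\kappa-1)m-\tau\kappa\av{w^2}-\av{v(1-\cos\vartheta)} .
\]
Since $\vartheta\not\equiv0$, we get $\nu m>0$, so $\nu>0$ and $m>0$. The other assertions follow from the same display.
\end{proof}

\subsection{The crest height and the slope in the window}
\begin{proposition}\label{prop:amplitude}
Let $\sigma\le\kappa_\circ+\frac13$, and assume (W1) or (W2). Then $Z$ is a wave, and
\[
\kappa>\kappa_\circ,\qquad \kappa w_c<\tfrac12,\qquad \cos\vartheta>\tfrac15 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: normalization.} By Lemma~\ref{lem:quadratic} and the hypothesis, $0<\nu\le\tau/3$. Divide \eqref{eq:quadratic} by $\tau\le1$, and put $D=\kappa+k^2$. Since $\av{w^2}=\av{(w+m)^2}+m^2$, we get
\begin{equation}\label{eq:key}
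\av{v(1-\cos\vartheta)+\kappa(w+m)^2}\le\frac m3-Dm^2\le\frac1{36D}.
\end{equation}
In particular $m\le1/(3D)$. From $\kappa-1\le k+\frac13$ we have
\begin{equation}\label{eq:D}
3D-7(\kappa-1)\ge3k^2-4k+\tfrac53>0 .
\end{equation}
Hence $\gamma/L\le1+(\kappa-1)/(3D)\le8/7$.

\emph{Step 2: the crest.} Suppose that $\kappa w_c\ge\frac12$, as is the case for a stagnant limit. Then $w$ takes every value in $[0,1/(2\kappa)]$ on a half-period. We estimate the left-hand side of \eqref{eq:key} in the manner of Modica and Mortola \cite{MM}:
\[
v(1-\cos\vartheta)+\kappa(w+m)^2\ge\tfrac12v\sin^2\vartheta+\kappa(w+m)^2\ge\sqrt{2\kappa v}\,|w+m|\sin\vartheta .
\]
By \eqref{eq:lip}, $\sin\vartheta\,d\phi=(L/\gamma)\sqrt P\,|dw|$. For $0\le w\le1/(2\kappa)$ we have $v\ge\sqrt P\ge1-\kappa w$. Since $n\ge1$, it follows that
\[
\frac m3-Dm^2\ge\frac{7\sqrt{2\kappa}}{8\pi}\int_0^{1/(2\kappa)}(w+m)(1-\kappa w)^{3/2}dw
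=\frac{7\sqrt2}{8\pi}\big(J_1\kappa^{-3/2}+J_0\kappa^{-1/2}m\big),
\]
where
\[
J_0=\tfrac25(1-2^{-5/2})>0.329,\qquad J_1=J_0-\tfrac27(1-2^{-7/2})>0.0688,\qquad \frac{7\sqrt2}{8\pi}>0.393 .
\]
Thus $m/3\ge0.027\kappa^{-3/2}+0.129\kappa^{-1/2}m+Dm^2$. Dividing by $m$ and using the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:contra}
\frac13\ge0.129\,\kappa^{-1/2}+2\sqrt{0.027\,D\kappa^{-3/2}} .
\end{equation}
We show that this is false.
\begin{itemize}
\item If $1\le\kappa\le4$, then $D\ge\frac34\kappa^{3/2}$. For $\kappa\le\frac{16}9$ this follows from $D\ge\kappa$. On $[\frac{16}9,4]$ it follows from \eqref{eq:D}, because the concave function $\frac73(\kappa-1)-\frac34\kappa^{3/2}$ has the values $\frac1{27}$ and $1$ at the endpoints. So the right-hand side of \eqref{eq:contra} exceeds $0.064+0.284>\frac13$.
\item If $\kappa\ge4$, then $k\ge\kappa-\frac43\ge\frac23\kappa$, and $D\ge2k\sqrt\kappa\ge\frac43\kappa^{3/2}$. So the right-hand side exceeds $2\sqrt{0.036}>0.37$.
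\end{itemize}
Therefore $\kappa w_c<\frac12$, and $Z$ is a wave.

\emph{Step 3: the slope.} We claim that $v\ge\frac12$ and $|\ell'|/v\le4\kappa$ on the surface. Where $w\le0$, we have $v\ge1$ by Lemma~\ref{lem:monotone}(c), and $-1\le\ell'\le\kappa-1$ by \eqref{eq:ell} and convexity. Where $0\le w\le1/(2\kappa)$, we have $v\ge\sqrt P\ge\frac12$ and $0\le\kappa-\sigma^2w\le\kappa\sqrt P$. So \eqref{eq:ell} gives $-2\le\ell'/v\le\kappa/P\le4\kappa$. This proves the claim. By \eqref{eq:bern} and \eqref{eq:key}, it implies
\[
|g|\le\frac{32\kappa}7,\qquad \av{\sin^2\vartheta}\le4\av{v(1-\cos\vartheta)}\le\frac1{9\kappa}.
\]
The operator $\mathcal T_L$ is a contraction in $L^2$, so $\av{\vartheta_\phi^2}\le\av{U_\phi^2}=\av{g^2\sin^2\vartheta}$. Since $\vartheta$ vanishes at $\phi=0$ and $\phi=\pi/n$, the Cauchy--Schwarz inequality gives
\[
2\big(1-\cos(\max\vartheta)\big)\le\int_0^{\pi/n}|\vartheta_\phi|\sin\vartheta\,d\phi\le\frac\pi n\cdot\frac{32\kappa}7\av{\sin^2\vartheta}\le\frac{32\pi}{63}<\frac85 .\qedhere
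\]
\end{proof}

\subsection{Waves with many crests}
\begin{proposition}\label{prop:short}
Under (W1), $\sigma>n/4$.
\end{proposition}
\begin{proof}
Let $p=1-\sigma w\ge0$, so that $v=zp$, and let $p_c$ be the value of $p$ at the crest. Put $B=\sigma\gamma/(nL)$. We claim that $p_c^2\le B$. For a stagnant limit, $p_c=0$. For a wave, \eqref{eq:ell} and \eqref{eq:bern} give $g\le nB/p^2\le nB/p_c^2$, while \eqref{eq:disp} gives $\max g\ge n$. This proves the claim.

Integrating \eqref{eq:p} from the crest, we get $p^2\le B(1+2n\phi)$ on $[0,\pi/n]$. By Lemma~\ref{lem:quadratic}, $\av v-\av p=-m-\sigma\av{w^2}<0$. Hence
\[
\frac\gamma L\le\av v<\av p\le\frac{\sqrt B}\pi\int_0^\pi\sqrt{1+2t}\,dt=\sqrt B\,\frac{(1+2\pi)^{3/2}-1}{3\pi}<2\sqrt B ,
\]
since $(1+2\pi)^{3/2}<19.7<1+6\pi$. So $4\sigma/n>\gamma/L>1$.
\end{proof}

\subsection{Existence of the extreme wave}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
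By \eqref{eq:hyp}, $\sigma\le n/4$ or $\sigma\le\kappa_\circ+\frac13$. Ends exist by Theorem~\ref{thm:ends}. An end of type (III) is a stagnant limit satisfying (W1), which is impossible by Proposition~\ref{prop:short} or Proposition~\ref{prop:amplitude}. It remains to exclude type (II), that is, a limiting wave with $\kappa<\sigma$ and $\max\vartheta=\pi/2$.

Let $\sigma\le n/4$. Then $\kappa>\sigma$ at $b_n$, and $\kappa\ne\sigma$ on $\mathcal C_n$ by Proposition~\ref{prop:short}. By connectedness $\kappa>\sigma$ on $\mathcal C_n$, so type (II) does not occur.

Let $\sigma\le\kappa_\circ+\frac13$, and consider
\[
\mathcal G=\mathcal C_n\cap\Big(\{\kappa>\sigma\}\cup\{\kappa>\kappa_\circ,\ \kappa w_c<\tfrac12\}\Big).
\]
This set is open in $\mathcal C_n$ and contains $b_n$. Take a point of $\mathcal C_n\setminus\{b_n\}$ in the closure of $\mathcal G$. After a translation it is a wave that satisfies $\kappa>\sigma$, (W1) or (W2). By Proposition~\ref{prop:amplitude} it lies in $\mathcal G$. So $\mathcal G$ is closed, and $\mathcal G=\mathcal C_n$. An end of type (II) would therefore satisfy (W2), and Proposition~\ref{prop:amplitude} would give $\cos\vartheta>\frac15$. This contradicts $\max\vartheta=\pi/2$.
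\end{proof}

\section{Overhanging waves and right-angle crests}\label{sec:other}

\subsection{Overturning for small surface speed}
\begin{proof}[Proof of Theorem~\ref{thm:overhang}]
Here $\sigma\ge A\kappa_n$. By Proposition~\ref{prop:upper}, every wave has $\kappa<\sigma$, and there is no stagnant limit. By Proposition~\ref{prop:compact}, the set $\mathcal W$ consisting of $b_n$, all waves, and their translates by $\pi/n$ is compact in $\mathbb R\times X$. Hence $\kappa_{\max}:=\max_{\mathcal W}\kappa<\sigma$, and $P\ge1-\kappa_{\max}^2/\sigma^2>0$ on $\mathcal W$. Since $\mathcal C_n\subset\mathcal W$, the first three assertions follow from Theorem~\ref{thm:ends}.

Fix $\delta>0$ such that $\mathcal W\subset\mathcal U(\delta,\Theta)$ for all $\Theta\in(\pi/2,\pi)$. By Theorem~\ref{thm:rab} and Lemma~\ref{lem:monotone}(b), a compact connected set $\mathcal K_\Theta\subset\overline{\mathcal U(\delta,\Theta)}$ joins $b_n$ to $\partial\mathcal U(\delta,\Theta)$. Apart from $b_n$, it consists of monotone solutions and their translates. A point of $\mathcal K_\Theta$ on the boundary is not in $\mathcal W$, so it has $\pi/2<\max\vartheta\le\Theta$. For this solution $x_\phi$ changes sign on the top.

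It remains to show that all elements of $\mathcal K_\Theta$ are embeddings when $\Theta$ is close to $\pi/2$. Take $\Theta_j\downarrow\pi/2$ and any $Z_j\in\mathcal K_{\Theta_j}$. Since $\delta$ is fixed, a subsequence converges in every $C^k$. The limit lies in $\mathcal W$ by Lemma~\ref{lem:monotone}(a), so it embeds the closed strip, taken modulo the period, in the cylinder. Embeddings of a compact manifold with boundary form an open set in $C^1$. Hence $Z_j$ is an embedding for large $j$ in the subsequence, which suffices.
\end{proof}

\subsection{Bifurcation along the degenerate line}
\begin{proof}[Proof of Theorem~\ref{thm:right}]
We let $c_0$ vary together with $\alpha$, by putting $\sigma^2=\kappa^2$ in \eqref{eq:fixed}. Then $P=(1-\kappa w)^2$. The laminar solutions and the linearization at them are unchanged, so Section~\ref{sec:conformal} applies to this family without modification. By Lemma~\ref{lem:monotone}(c) and Proposition~\ref{prop:upper}, its waves satisfy $\kappa_\circ<\kappa=\sigma<A\kappa_n$.

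As in Section~\ref{sec:global}, Theorem~\ref{thm:rab} and Proposition~\ref{prop:compact} produce either a wave with $\max\vartheta=\pi/2$ or a stagnant limit, in both cases with $\kappa=\sigma$. Lemma~\ref{lem:slope} excludes the former and shows that the latter is an extreme wave. Its parameters are $c_0=R_0^2/\sigma^2$ and $\alpha=\alpha_+$, so its crests are right angles by Theorem~\ref{thm:corner}. Propositions~\ref{prop:upper}, \ref{prop:amplitude} and~\ref{prop:short} give
\[
\max\{\kappa_\circ+\tfrac13,\ \tfrac n4\}<\sigma<A\kappa_n .
\]
By \eqref{eq:hyp}, this is $\underline c_n<c_0<\overline c_n$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item \emph{The exact threshold.} For $\underline c_n<c_0<\overline c_n$, Theorem~\ref{thm:ends} lists the possible ends but does not choose among them. We do not know whether a single value of $c_0$ separates type (I) from type (II).
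\item \emph{Right angles at fixed $c_0$.} The waves of Theorem~\ref{thm:right} are reached by varying $c_0$ and $\alpha$ together. We have not shown that they are ends of a branch $\mathcal C_n$ with $c_0$ fixed.
\item \emph{Global supercriticality.} Conjecture~9.1 of \cite{Wang} asserts that $\alpha>\alpha_1$ on the non-laminar part of the primary branch when $\gamma<1$ and $c_0>\sinh^2\gamma$. It was proposed as a route to the extreme wave in the band. Corollary~\ref{cor:band}(b) gives that wave unconditionally, but we prove neither the conjecture nor the weaker bound $\alpha>\alpha_+$ along the whole branch.
\item \emph{Beyond the overhang.} Theorem~\ref{thm:overhang} follows the solutions only slightly past the onset of overturning. Whether the surface eventually touches itself is open.
\end{enumerate}

\end{document}
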